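\documentclass[11pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbf{P}}
\def\F{\mathbf{F}}
\let\mc\mathcal
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\coker}{coker}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\lw}[1]{{\textstyle \bigwedge}{}^{#1}\,}

\title[Koszul flattenings and the MinRank problem]{Ranks of Koszul flattenings and linearization of the MinRank problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_1, \ldots, M_K$ be $m \times n$ matrices, some non-trivial linear combination of which has rank at most $r$. The MinRank problem asks for this combination. Bardet et al.\ attached to the problem a system of bilinear equations, the Support-Minors system, and predicted that for a typical instance it is solved by direct linearization as soon as $m\binom{n}{r+1} \ge K\binom{n}{r}-1$. We prove that this is exactly the condition for success on a general instance, for all $K$ and all $1 \le r<\min(m,n)$, in every characteristic. The matrix of the linearized system is a Koszul flattening, and we also find all formats in which the Koszul flattening of a general tensor has maximal rank. Both results come from realizing the kernel and cokernel of a flattening as the cohomology of a vector bundle on an elliptic curve. As applications, we determine the Betti numbers of a general module with two consecutive graded pieces whose length is at least the number of variables, and we confirm a conjecture of Eisenbud, Fl\o ystad and Weyman for pure diagrams of regularity one.
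\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field and let $F$, $G$ and $X$ be $k$-vector spaces of positive dimensions $n$, $m$ and $K$. Let $T:X \to F \otimes G$ be a linear map; in coordinates, $T$ is a list of $K$ matrices of size $m \times n$. For each $0 \le r<n$ it has a \emph{Koszul flattening}
\begin{displaymath}
\Phi_T:\lw{r}F \otimes X \to \lw{r+1}F \otimes G, \qquad \omega \otimes x \mapsto \omega \wedge T(x).
\end{displaymath}
The dimension of the source minus that of the target is
\begin{equation}
\label{eq:chi}
\chi=K\binom{n}{r}-m\binom{n}{r+1}=\binom{n}{r}\frac{K(r+1)-m(n-r)}{r+1}.
\end{equation}

The rank of $\Phi_T$ matters in cryptanalysis. In the \emph{MinRank problem} one is given $T$ and must find a non-zero $x$ for which $T(x)$ has rank at most $r$. If the rows of $T(x)$ lie in the $r$-plane with Pl\"ucker vector $\omega$ then $\omega \wedge T(x)=0$. These bilinear equations in $\omega$ and $x$ are the \emph{Support-Minors equations} of Bardet, Bros, Cabarcas, Gaborit, Perlner, Smith-Tone, Tillich and Verbel \cite{BBC}. They have become a standard tool for estimating the security of rank-based and multivariate schemes; see \cite{Beullens} for an example. Linearizing the equations means computing $\ker \Phi_T$, and this reveals $x$ whenever the kernel is a line. The authors of \cite{BBC} predicted that this happens for a typical solvable instance whenever the number of equations permits it, that is, whenever
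\begin{equation}
\label{eq:pred}
m\binom{n}{r+1} \ge K\binom{n}{r}-1.
\end{equation}
Their evidence was experimental.

Rigorous results on the Support-Minors equations are due to Cabarcas, Gaggero and Gorla \cite{CGG} and to Bardet and Gilard \cite{BG}. The available approach starts from a matrix of indeterminates, where the theory of determinantal rings applies, and cuts down by a regular sequence of linear forms. It cannot go below $K=(m-r)(n-r)$, the codimension of the determinantal variety. The threshold in \eqref{eq:pred} is near $K=m(n-r)/(r+1)$, which is smaller as soon as $r \ge 1$ and $m>r+1$.

The same map was introduced by Landsberg and Ottaviani \cite{LO} to produce equations for tensors of small border rank. To know which of its minors are non-zero, one needs its rank at a general tensor. Classically, it is bijective for general $T$ in the boundary format $(m,K)=(r+1,n-r)$; see \cite[Ch.~14]{GKZ}. Direct sums then give maximal rank whenever a positive integer lies between $m/(r+1)$ and $K/(n-r)$. For $n=2r+1$ and $m=K$, Landsberg \cite{Landsberg} obtained bounds using Toeplitz matrices, and Derksen and Makam \cite{DM} improved them by a concavity argument. To our knowledge, neither the question of maximal rank in arbitrary format nor the prediction \eqref{eq:pred} has been settled.

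We settle both, with no restriction on the characteristic of $k$. For general $T$, the map $\Phi_T$ has maximal rank if and only if $m \ge r+1$ or $K \ge n-r$ (Theorem~\ref{thm1}). For a general $T$ among those whose MinRank problem has a solution, and $1 \le r<\min(m,n)$, we have
\begin{displaymath}
\dim \ker \Phi_T=\max(1, \chi)
\end{displaymath}
(Theorem~\ref{thm2}), so that \eqref{eq:pred} is necessary and sufficient. When \eqref{eq:pred} fails, one can multiply the equations by Pl\"ucker coordinates before linearizing. We bound the degree required from above and below for every $K \le (m-r)(n-r)$ (Theorem~\ref{thm3}).

\subsection{The argument in general}
\label{ss:out}

Rank is semicontinuous, so one good tensor in each format is enough. We produce it in four steps:
\begin{enumerate}
\item On an elliptic curve, choose a vector bundle $\mc{V}$ of rank $n+1$ and degree $m+K$, and a line bundle $\mc{L}$ of degree $m$.
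\item Find $n$ sections of $\mc{V}$ that are independent at every point. They exhibit $\mc{V}$ as an extension of a line bundle $\mc{N}$ by $F \otimes \mc{O}$.
\item Let $T$ be the connecting map $H^0(\mc{N} \otimes \mc{L}^{-1}) \to F \otimes H^1(\mc{L}^{-1})$. The kernel and cokernel of $\Phi_T$ are then the two cohomology groups of $\lw{r+1}\mc{V} \otimes \mc{L}^{-1}$.
\item Compute these groups from slopes.
\end{enumerate}
For Theorem~\ref{thm1} we take $\mc{V}$ semistable. For Theorem~\ref{thm2} we take an extension of two semistable bundles, of ranks $r+1$ and $n-r$; the subbundle supplies the matrix of small rank. What we use about these bundles goes back to Atiyah \cite{Atiyah} and Oda \cite{Oda}. Semistability of exterior powers on elliptic curves has been applied to a different maximal rank problem, the resolution of general points on a general curve, by Farkas and Larson \cite{FL}.

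\subsection{The argument in a small case}

Take $n=5$, $r=2$ and $m=K=4$, so that $\Phi_T$ is a $40 \times 40$ matrix. The boundary format is $m=K=3$. Adding to it a block with $m=K=1$ only gives rank $30+6$.

Here $\mc{V}$ should have rank 6 and degree 8. Were we working on $\P^1$, the tensor $T$ would consist of Hankel matrices, and the most balanced choice would be $\mc{V}=\mc{O}(1)^{\oplus 4} \oplus \mc{O}(2)^{\oplus 2}$. The third exterior power of this bundle has summands of degrees 3, 4 and 5, and no twist removes all of its cohomology. On an elliptic curve, we can instead push forward a line bundle of degree 8 along a separable isogeny of degree 6. The pullback of the resulting bundle $\mc{V}$ is a sum of six line bundles of degree 8. If $\mc{L}$ is a general line bundle of degree 4, then the pullback of $\lw{3}\mc{V} \otimes \mc{L}^{-1}$ is a sum of twenty non-trivial line bundles of degree 0. This has no sections, and hence $\Phi_T$ is invertible.

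\subsection{Further questions}

Three matters are not resolved here. First, \cite{BBC} also predicts the rank of the system obtained by multiplying the equations by monomials in $x$. That system has non-trivial syzygies, and we prove nothing about it. Second, the two bounds of Theorem~\ref{thm3} differ by a rounding. Third, our theorems concern general instances. They give a probability bound for random instances over a large finite field (\S \ref{ss:finite}), but not over a small one such as $\F_2$.

\subsection{Plan of paper}

The facts we need about elliptic curves and Grassmannians are gathered in \S \ref{s:prelim}. In \S \ref{s:examples} we build two families of tensors by the procedure of \S \ref{ss:out}. The main theorems are stated and proved in \S \ref{s:main}, and \S \ref{s:app} draws consequences for finite fields, free resolutions and border rank.

\section{Preliminary results}
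\label{s:prelim}

The material of this section is standard. We supply arguments in order to make it plain that they work in every characteristic.

\subsection{Isoclinic bundles}

Fix an elliptic curve $E$ over $k$, chosen to be ordinary if $k$ has positive characteristic. The slope of a non-zero vector bundle is its degree divided by its rank. We call a bundle $\mc{W}$ on $E$ \emph{isoclinic} if there is an isogeny $\pi:E' \to E$ such that $\pi^*\mc{W}$ is a direct sum of line bundles of the same degree. This degree is then $\deg(\pi)$ times the slope of $\mc{W}$. Any two isogenies to $E$ are dominated by multiplication by a suitable integer. Hence duals, tensor products and exterior powers of isoclinic bundles are isoclinic.

\begin{proposition}
\label{coh}
Let $\mc{W}$ be isoclinic of slope $\mu$. If $\mu<0$ then $H^0(\mc{W})=0$, and if $\mu>0$ then $H^1(\mc{W})=0$. If $\mu=0$ then $H^0(\mc{W} \otimes P)=H^1(\mc{W} \otimes P)=0$ for all but finitely many $P \in \Pic^0(E)$.
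\end{proposition}

\begin{proof}
Write $\pi^*\mc{W}=\bigoplus \mc{M}_i$ as in the definition. Then $H^0(\mc{W} \otimes P)$ injects into $\bigoplus H^0(\mc{M}_i \otimes \pi^*P)$. This space vanishes if $\mu<0$. If $\mu=0$ it vanishes unless $\pi^*P$ is one of the $\mc{M}_i^{-1}$, which excludes finitely many $P$ because $\pi^*:\Pic^0(E) \to \Pic^0(E')$ is an isogeny. The claims about $H^1$ follow by Serre duality.
\end{proof}

Let us say that a bundle $\mc{W}$ is \emph{almost generated} if $H^1(\mc{W})=0$ and the number $h^1(\mc{W}(-z))$ is at most 1 for all $z \in E$, and zero for all but finitely many $z$. When $H^1(\mc{W})=0$, this number is the dimension of the cokernel of the evaluation map from $H^0(\mc{W})$ to the fiber at $z$.

\begin{proposition}
\label{exist}
Let $D \ge R \ge 1$ be integers. There is an isoclinic bundle $\mc{W}$ of rank $R$ and degree $D$ such that $\mc{W} \otimes P$ is almost generated for every $P \in \Pic^0(E)$.
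\end{proposition}

\begin{proof}
There is a separable isogeny $\pi:E' \to E$ of degree $R$. Indeed, being ordinary is an isogeny invariant, so it suffices to treat prime $R$. For $R$ different from the characteristic take the dual of a quotient of $E$ by a subgroup of order $R$, and otherwise take the Verschiebung.

Let $\mc{M}$ be a line bundle of degree $D$ on $E'$ and put $\mc{W}=\pi_*\mc{M}$. Its rank is $R$, and its degree is $D$ by Riemann--Roch. Since $\pi$ is a Galois \'etale cover, $\pi^*\mc{W}$ is the sum of the translates of $\mc{M}$ by the points of $\ker \pi$, so $\mc{W}$ is isoclinic. Twisting $\mc{W}$ by $P$ merely replaces $\mc{M}$ by $\mc{M} \otimes \pi^*P$, so it remains to see that $\mc{W}$ is almost generated. We have $H^1(\mc{W})=H^1(\mc{M})=0$ and
\begin{displaymath}
H^1(\mc{W}(-z))=H^1(\mc{M} \otimes \pi^*\mc{O}(-z)).
\end{displaymath}
The line bundle on the right has degree $D-R \ge 0$. Its $H^1$ is one dimensional if the bundle is trivial, which occurs for at most finitely many $z$, and is zero otherwise.
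\end{proof}

\subsection{Trivial subbundles of corank one}

A subbundle always means one whose quotient is locally free.

\begin{proposition}
\label{sub}
Let $\mc{W}$ be an almost generated bundle of rank $R$, and let $F_0 \subset H^0(\mc{W})$ be a subspace of dimension $s<R$ such that $F_0 \otimes \mc{O}$ is a subbundle of $\mc{W}$. Then $F_0$ is contained in a subspace $F \subset H^0(\mc{W})$ of dimension $R-1$ with the same property.
\end{proposition}

\begin{proof}
Put $W=H^0(\mc{W})/F_0$, and let $W_z$ be the kernel of the map from $W$ to the fiber at $z$ of $\mc{W}/(F_0 \otimes \mc{O})$. The codimension of $W_z$ in $W$ is $R-s$, except at finitely many points $z$ where it is $R-s-1$. As $E$ is a curve, the closure of the union of the $W_z$ is a cone of codimension at least $R-s-1$. A general subspace of $W$ of dimension $R-s-1$ meets this cone only at the origin. Take $F$ to be its inverse image in $H^0(\mc{W})$.
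\end{proof}

\subsection{A vanishing result on Grassmannians}
\label{ss:grass}

This subsection is needed only for Theorem~\ref{thm3}. Let $1 \le r<n$, let $Y=\Gr(r,F)$, and let $\mc{R}$ and $\mc{Q}$ be the tautological subbundle and quotient of $F \otimes \mc{O}_Y$. Put $\mc{O}(1)=\det \mc{R}^*$. Let $\rho:Y' \to Y$ be the variety of flags $\mc{R}=\mc{R}_r \subset \mc{R}_{r+1} \subset \cdots \subset \mc{R}_n=F$. For an integer $d \ge 0$ and a partition $\nu$ with at most $n-r$ parts, put
\begin{displaymath}
\mc{M}_{d,\nu}=\rho^*\mc{O}(d) \otimes \bigotimes_{i=1}^{n-r} (\mc{R}_{r+i}/\mc{R}_{r+i-1})^{-\nu_i}.
\end{displaymath}
We use three classical facts.
\begin{itemize}
\item Kempf's theorem \cite[II.4.5]{Jantzen}: a dominant line bundle on a flag variety has no higher cohomology. Thus $R\rho_*\mc{M}_{d,\nu}=(S_{\nu}\mc{Q}^*)(d)$, where $S_{\nu}$ is the Schur functor with highest weight $\nu$. Moreover, if $\nu_1 \le d$ then $\mc{M}_{d,\nu}$ has no higher cohomology, and its space of sections has the dimension given by Weyl's formula for the weight $(d^r,\nu)$.
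\item The multiplication map on global sections of two dominant line bundles is surjective \cite[Thm.~3.1.2]{BK}.
\item For vector spaces $A$ and $B$, the $\GL(A)$-module $\lw{i}(A \otimes B)$ has a filtration whose quotients are modules $S_{\nu}A$ with $\nu_1 \le \dim B$ \cite[Thm.~2.3.2]{Weyman}.
\end{itemize}
Comparing Weyl's formula for $(d^r,1)$ and $(d^r)$ gives, for $d \ge 1$,
\begin{equation}
\label{eq:ratio}
h^0(Y,\mc{Q}^*(d))=\frac{(n-r)d}{d+r}\, h^0(Y,\mc{O}(d)).
\end{equation}

\begin{proposition}
\label{bott}
If $m \le d+r$ then $H^j(Y,\lw{i}(\mc{Q}^* \otimes G^*)(d))=0$ for all $i$ and all $j>0$.
\end{proposition}

\begin{proof}
By the first and third facts, it is enough to show that $\mc{M}_{d,\nu}$ has no higher cohomology when $\nu_1 \le d+r$. Kempf's theorem covers $\nu_1 \le d$. For the remaining $\nu$, consider the map on $Y'$ that forgets $\mc{R}_r$. It is a $\P^r$-bundle, and $\mc{M}_{d,\nu}$ has degree $d-\nu_1$ on its fibers. This degree lies between $-r$ and $-1$, so all direct images of $\mc{M}_{d,\nu}$ vanish.
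\end{proof}

\section{Spaces of matrices from vector bundles}
\label{s:examples}

Throughout this section, $m$ and $K$ are positive integers, $0 \le r<n$, and $\chi$ is as in \eqref{eq:chi}. All cohomology is taken on $E$.

\subsection{The basic construction}
\label{ss:basic}

Suppose we are given a line bundle $\mc{L}$ of degree $m$ and an exact sequence
\begin{equation}
\label{eq:ext}
0 \to F \otimes \mc{O} \to \mc{V} \to \mc{N} \to 0,
\end{equation}
where $\dim F=n$ and $\mc{N}$ is a line bundle of degree $m+K$. Put
\begin{displaymath}
X=H^0(\mc{N} \otimes \mc{L}^{-1}), \qquad G=H^1(\mc{L}^{-1}).
\end{displaymath}
These spaces have dimensions $K$ and $m$. Tensor \eqref{eq:ext} with $\mc{L}^{-1}$ and let $T:X \to F \otimes G$ be the connecting homomorphism.

\begin{proposition}
\label{basic}
Put $\mc{H}=\lw{r+1}\mc{V} \otimes \mc{L}^{-1}$. Then $\ker \Phi_T \cong H^0(\mc{H})$ and $\coker \Phi_T \cong H^1(\mc{H})$.
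\end{proposition}

\begin{proof}
Because $\mc{N}$ has rank one, \eqref{eq:ext} yields an exact sequence
\begin{displaymath}
0 \to \lw{r+1}F \otimes \mc{L}^{-1} \to \mc{H} \to \lw{r}F \otimes \mc{N} \otimes \mc{L}^{-1} \to 0.
\end{displaymath}
For $\omega \in \lw{r}F$ and a local section $v$ of $\mc{V} \otimes \mc{L}^{-1}$, the right map sends $\omega \wedge v$ to $\omega \otimes \bar{v}$, where $\bar{v}$ is the image of $v$. As $H^0(\mc{L}^{-1})$ and $H^1(\mc{N} \otimes \mc{L}^{-1})$ vanish, the long exact sequence reads
\begin{displaymath}
0 \to H^0(\mc{H}) \to \lw{r}F \otimes X \stackrel{\partial}{\longrightarrow} \lw{r+1}F \otimes G \to H^1(\mc{H}) \to 0.
\end{displaymath}
Let $x \in X$, and lift it to sections $v_i$ of $\mc{V} \otimes \mc{L}^{-1}$ on an affine open cover. Then $T(x)$ is the class of the \v{C}ech cocycle $v_j-v_i$. The sections $\omega \wedge v_i$ lift $\omega \otimes x$, and so $\partial(\omega \otimes x)$ is the class of $\omega \wedge (v_j-v_i)$. Thus $\partial=\Phi_T$.
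\end{proof}

\subsection{An example of maximal rank}

Our first family of tensors comes from an isoclinic $\mc{V}$.

\begin{proposition}
\label{ex1}
If $m+K \ge n+1$ then there is a $T$ for which $\Phi_T$ has maximal rank.
\end{proposition}

\begin{proof}
Proposition~\ref{exist} provides an almost generated isoclinic bundle $\mc{V}$ of rank $n+1$ and degree $m+K$. Proposition~\ref{sub}, with $F_0=0$, places it in a sequence \eqref{eq:ext}. For any $\mc{L}$ of degree $m$, the bundle $\mc{H}$ is isoclinic of slope
\begin{displaymath}
\frac{(r+1)(m+K)}{n+1}-m=\frac{K(r+1)-m(n-r)}{n+1}.
\end{displaymath}
If $\mc{L}$ is general then at least one of $H^0(\mc{H})$ and $H^1(\mc{H})$ vanishes, by Proposition~\ref{coh}. Now apply Proposition~\ref{basic}.
\end{proof}

\subsection{An example containing a matrix of small rank}

The second family consists of solvable instances of the MinRank problem.

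\begin{proposition}
\label{ex2}
Suppose $r \ge 1$, $m \ge r+1$ and $K \ge n-r$. Then there is a $T$ with $\dim \ker \Phi_T=\max(1,\chi)$ such that $T(x)$ has rank at most $r$ for some non-zero $x \in X$.
\end{proposition}

We first describe the bundle, and then verify its properties in three lemmas. Using Proposition~\ref{exist}, choose $\mc{V}_0$ of rank $r+1$ and degree $m$, and $\mc{V}_1$ of rank $n-r$ and degree $K$. The difference of their slopes,
\begin{displaymath}
\delta=\frac{K}{n-r}-\frac{m}{r+1},
\end{displaymath}
has the same sign as $\chi$. For $0 \le j \le \min(r+1,n-r)$, the bundle $\mc{G}_j=\lw{j}\mc{V}_0^* \otimes \lw{j}\mc{V}_1$ is isoclinic of slope $j\delta$. After twisting $\mc{V}_1$ by a general $P \in \Pic^0(E)$, we may assume:
\begin{enumerate}
\item[(i)] $H^1(\mc{V}_1(-z))=0$ at each of the finitely many $z$ with $H^1(\mc{V}_0(-z)) \ne 0$;
\item[(ii)] if $\delta \le 0$ then $H^0(\mc{G}_j)=0$ for all $j \ge 1$.
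\end{enumerate}
Both follow from Proposition~\ref{coh}. For (i), the slope of $\mc{V}_1(-z)$ is non-negative. For (ii), the twist changes $\mc{G}_j$ by $P^{\otimes j}$, and the map $P \mapsto P^{\otimes j}$ has finite fibers.

Let $\mc{V}$ be an extension
\begin{displaymath}
0 \to \mc{V}_0 \to \mc{V} \to \mc{V}_1 \to 0,
\end{displaymath}
with class $e \in H^1(\mc{V}_0 \otimes \mc{V}_1^*)=H^1(\mc{G}_1^*)$. If $\delta \le 0$ we take $e=0$. If $\delta>0$ we take $e \ne 0$, which is possible since $\mc{G}_1^*$ then has negative degree. Finally, put $\mc{L}=\det \mc{V}_0$.

\begin{lemma}
\label{ex2-a}
The bundle $\mc{V}$ fits in a sequence \eqref{eq:ext} whose tensor $T$ takes some non-zero $x \in X$ to a matrix of rank at most $r$.
\end{lemma}

\begin{proof}
We have $H^1(\mc{V})=0$ and $h^1(\mc{V}(-z)) \le h^1(\mc{V}_0(-z))+h^1(\mc{V}_1(-z))$. By (i), it follows that $\mc{V}$ is almost generated. Proposition~\ref{sub} gives a subspace $F_0 \subset H^0(\mc{V}_0)$ of dimension $r$ and an exact sequence
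\begin{equation}
\label{eq:ext0}
0 \to F_0 \otimes \mc{O} \to \mc{V}_0 \to \mc{L} \to 0.
\end{equation}
Applied to $\mc{V}$, the same proposition enlarges $F_0$ to an $n$-dimensional space $F$ giving a sequence \eqref{eq:ext}.

The inclusion $\mc{V}_0 \subset \mc{V}$ defines a morphism from \eqref{eq:ext0} to \eqref{eq:ext}. Let $x:\mc{L} \to \mc{N}$ be the induced map on quotients, regarded as an element of $X$. If $x$ were zero then $\mc{V}_0$ would be a subsheaf of a trivial bundle, which is impossible since its degree is positive. Now tensor both sequences with $\mc{L}^{-1}$. By naturality of connecting maps, $T(x)$ is the image of $1 \in H^0(\mc{O})$ under the connecting map of \eqref{eq:ext0}. It therefore lies in $F_0 \otimes G$.
\end{proof}

Let $\mc{H}=\lw{r+1}\mc{V} \otimes \mc{L}^{-1}$, and let $\mc{H}_j \subset \mc{H}$ be the image of $\lw{r+1-j}\mc{V}_0 \otimes \lw{j}\mc{V} \otimes \mc{L}^{-1}$. These subbundles form an increasing filtration of $\mc{H}$. Since $\lw{r+1-j}\mc{V}_0 \otimes \mc{L}^{-1}=\lw{j}\mc{V}_0^*$, we have $\mc{H}_0=\mc{O}$ and $\mc{H}_j/\mc{H}_{j-1}=\mc{G}_j$.

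\begin{lemma}
\label{ex2-b}
If $\delta \le 0$ then $h^0(\mc{H})=1$.
\end{lemma}

\begin{proof}
By (ii), the quotient $\mc{H}/\mc{H}_0$ has no non-zero sections.
\end{proof}

\begin{lemma}
\label{ex2-c}
If $\delta>0$ then $H^1(\mc{H})=0$.
\end{lemma}

\begin{proof}
Proposition~\ref{coh} gives $H^1(\mc{G}_j)=0$ for $j \ge 1$, so it suffices to prove that $H^1(\mc{H}_1)=0$. We claim that the extension
\begin{displaymath}
0 \to \mc{O} \to \mc{H}_1 \to \mc{G}_1 \to 0
\end{displaymath}
has class $\pm e$. Choose local splittings $s_i:\mc{V}_1 \to \mc{V}$, so that $e$ is represented by $e_{ij}=s_j-s_i$. Writing $\mc{G}_1=(\lw{r}\mc{V}_0 \otimes \mc{L}^{-1}) \otimes \mc{V}_1$, we obtain local splittings $\eta \otimes v \mapsto \eta \wedge s_i(v)$ of the displayed sequence. Their differences are the maps $\eta \otimes v \mapsto \eta \wedge e_{ij}(v)$. The wedge product is the pairing that identifies $\lw{r}\mc{V}_0 \otimes \mc{L}^{-1}$ with $\mc{V}_0^*$, and the claim follows.

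The connecting map $H^0(\mc{G}_1) \to H^1(\mc{O})$ is thus cup product with $\pm e$. It is non-zero by Serre duality, and hence surjective. As $H^1(\mc{G}_1)=0$, we conclude that $H^1(\mc{H}_1)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ex2}]
Take the tensor $T$ of Lemma~\ref{ex2-a} and use Proposition~\ref{basic}. When $\chi \le 0$, Lemma~\ref{ex2-b} shows that $\ker \Phi_T$ is a line. When $\chi>0$, Lemma~\ref{ex2-c} shows that $\Phi_T$ is surjective, so its kernel has dimension $\chi$.
\end{proof}

\section{The Support-Minors equations}
\label{s:main}

\subsection{Set-up}

We return to arbitrary vector spaces $F$, $G$ and $X$ of dimensions $n$, $m$ and $K$, and fix $0 \le r<n$. Call $T \in \Hom(X,F \otimes G)$ \emph{solvable} if $T(x)$ has rank at most $r$ for some non-zero $x$. The triples $(F_0,[x],T)$ with $T(x) \in F_0 \otimes G$ form a vector bundle over $\Gr(r,F) \times \P(X)$, where $\P(X)$ is the space of lines in $X$. The set of solvable tensors is the image of this bundle under a proper map, and is therefore an irreducible closed subvariety. A \emph{general solvable} tensor is one lying in a suitable dense open subset of it.

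Given such a triple, let $\omega$ span $\lw{r}F_0$. Then $\omega \otimes x$ is killed by $\Phi_T$. Hence every solvable $T$ satisfies
\begin{equation}
\label{eq:lower}
\dim \ker \Phi_T \ge \max(1,\chi).
\end{equation}
If the kernel is a line then it is spanned by $\omega \otimes x$, and any non-zero element of it determines $F_0$ and $[x]$.

\subsection{The main theorems}

The first theorem concerns all tensors, and the second concerns solvable ones.

\begin{theorem}
\label{thm1}
The Koszul flattening $\Phi_T$ of a general tensor has maximal rank if and only if $m \ge r+1$ or $K \ge n-r$.
\end{theorem}

\begin{theorem}
\label{thm2}
Suppose $1 \le r<\min(m,n)$, and let $T$ be a general solvable tensor. Then $\dim \ker \Phi_T=\max(1,\chi)$. In particular, the kernel is a line if and only if \eqref{eq:pred} holds.
\end{theorem}

The excluded formats in Theorem~\ref{thm1} are accounted for by a simple obstruction.

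\begin{lemma}
\label{fail}
If $m \le r$ and $K \le n-r-1$ then $\Phi_T$ is neither injective nor surjective, whatever $T$ may be.
\end{lemma}

\begin{proof}
Since $m \le r$, every $T$ is solvable, and the kernel is non-zero by \eqref{eq:lower}. Now fix a non-zero linear form $\gamma$ on $G$, and let $F' \subset F$ be the image of $(1 \otimes \gamma) \circ T$. Then $\dim F/F' \ge n-K \ge r+1$. Thus $\gamma$ induces a surjection from $\lw{r+1}F \otimes G$ to the non-zero space $\lw{r+1}(F/F')$, and this surjection kills the image of $\Phi_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The condition is necessary by Lemma~\ref{fail}. For sufficiency we need one tensor of maximal rank in each format, and Proposition~\ref{ex1} gives one if $m+K \ge n+1$. So assume $m+K \le n$.

If $m \ge r+1$ then $K<n-r$. Proposition~\ref{ex1} applies with $n-r$ in place of $K$. In that format $\chi \le 0$, so we get an injective flattening. It remains injective when $T$ is restricted to a subspace of dimension $K$.

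If $K \ge n-r$ then $m<r+1$. Proposition~\ref{ex1} applies with $r+1$ in place of $m$. In that format $\chi \ge 0$, so we get a surjective flattening. It remains surjective when $G$ is replaced by a quotient of dimension $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The variety of solvable tensors is irreducible and $\dim \ker \Phi_T$ is upper semicontinuous. It is therefore enough to find one solvable tensor for which \eqref{eq:lower} is an equality. For $K \ge n-r$ this is Proposition~\ref{ex2}. For $K<n-r$, apply that proposition with $n-r$ in place of $K$. In that format $\chi \le 0$, so the kernel is spanned by a single element $\omega \otimes x$, where $T(x)$ has rank at most $r$. The restriction of $T$ to a $K$-dimensional subspace containing $x$ is solvable, and its flattening has the same kernel.
\end{proof}

\subsection{Higher degree in the Pl\"ucker coordinates}

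Assume $1 \le r<\min(m,n)$ and use the notation of \S \ref{ss:grass}. A tensor $T$ gives a map $X \otimes \mc{O}_Y \to \mc{Q} \otimes G$. Dualizing and twisting, we get for each $d \ge 1$ a map
\begin{displaymath}
\Psi_{T,d}:H^0(Y,\mc{Q}^*(d)) \otimes G^* \to H^0(Y,\mc{O}(d)) \otimes X^*.
\end{displaymath}
We have $H^0(Y,\mc{Q}^*(1))=\lw{r+1}F^*$, and $\Psi_{T,1}$ is the transpose of $\Phi_T$. By the surjectivity of multiplication recalled in \S \ref{ss:grass}, the image of $\Psi_{T,d}$ is spanned by the products of the Support-Minors equations with the monomials of degree $d-1$ in the Pl\"ucker coordinates, taken modulo the Pl\"ucker relations. The dual of $\coker \Psi_{T,d}$ is thus the solution space of the corresponding linearized system. For solvable $T$ this space contains evaluation at $(\omega,x)$, and we say that \emph{linearization succeeds in degree $d$} if it is one dimensional.

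\begin{theorem}
\label{thm3}
Let $d \ge 1$. Linearization succeeds in degree $d$ for a general solvable tensor if
\begin{displaymath}
K \le (n-r) \left( m-r \left\lceil \frac{m}{d+r} \right\rceil \right).
\end{displaymath}
If $r \le n-2$, it fails for every solvable tensor when
\begin{displaymath}
K>(n-r) \left( m-r \cdot \frac{m}{d+r} \right).
\end{displaymath}
\end{theorem}

The tensor $T$ defines a section of $(\mc{Q} \otimes G) \boxtimes \mc{O}(1)$ on $Y \times \P(X)$. Let $Z_T$ be its zero scheme. The next lemma is an instance of the Koszul complex technique of Kempf, Lascoux and Weyman \cite[Ch.~5]{Weyman}, combined with a diagram chase as in \cite{GLP}. For $d=m-r$ it is closely related to the Ulrich ideals of determinantal rings found in \cite{BRW}.

\begin{lemma}
\label{block-a}
Suppose $m \le d+r$. If $Z_T$ is empty then $\Psi_{T,d}$ is surjective. If $Z_T$ is a single reduced point then $\coker \Psi_{T,d}$ is one dimensional.
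\end{lemma}

\begin{proof}
Twist the Koszul complex of the section to obtain a complex with terms
\begin{displaymath}
\mc{C}_i=\lw{i}(\mc{Q}^* \otimes G^*)(d) \boxtimes \mc{O}(1-i).
\end{displaymath}
The map $H^0(\mc{C}_1) \to H^0(\mc{C}_0)$ is $\Psi_{T,d}$. For $i \ge 1$ we have $H^i(\P(X),\mc{O}(-i))=0$, so Proposition~\ref{bott} and the K\"unneth formula give $H^i(\mc{C}_{i+1})=0$.

Let $\mc{B}_i \subset \mc{Z}_i \subset \mc{C}_i$ be the boundaries and cycles. We show by descending induction that $H^i(\mc{Z}_i)=0$ for $i \ge 1$. The exact sequence
\begin{displaymath}
H^i(\mc{C}_{i+1}) \to H^i(\mc{B}_i) \to H^{i+1}(\mc{Z}_{i+1})
\end{displaymath}
gives $H^i(\mc{B}_i)=0$. The sheaf $\mc{Z}_i/\mc{B}_i$ is supported on the finite set $Z_T$, so $H^i(\mc{Z}_i)=0$ as well. The case $i=1$ shows that the image of $\Psi_{T,d}$ is $H^0(\mc{B}_0)$, the space of sections of $\mc{C}_0$ vanishing on $Z_T$. Both claims follow, as the line bundle $\mc{C}_0$ is globally generated.
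\end{proof}

\begin{lemma}
\label{block-b}
Suppose $1 \le K \le (m-r)(n-r)$. There is a tensor $T$ with $Z_T$ empty, and there is one for which $Z_T$ is a single reduced point.
\end{lemma}

\begin{proof}
We take $T$ to be the inclusion of a subspace $X \subset F \otimes G$. The cone $D$ of matrices of rank at most $r$ has codimension $c=(m-r)(n-r)$. A general $X$ meets it only at 0, and then $Z_T$ is empty.

For the second claim, fix a matrix $M$ of rank exactly $r$, lying in $F_0 \otimes G_0$ with $\dim F_0=\dim G_0=r$. Put $U=F_0 \otimes G+F \otimes G_0$, a subspace of codimension $c$. In $(F \otimes G)/kM$, the closures of the images of $D$ and $U$ are cones of codimension at least $c-1 \ge K-1$. Hence a general $K$-dimensional subspace $X$ containing $M$ satisfies $X \cap D=X \cap U=kM$. The only point of $Z_T$ is then $(F_0,[M])$. A tangent vector there is a pair $(\varphi,y)$, with $\varphi \in \Hom(F_0,F/F_0)$ and $y \in X/kM$, such that $y$ maps to $(\varphi \otimes 1)(M)$ in $(F/F_0) \otimes G$. This forces $y \in U/kM$, and so $y=0$. Since $M$ has rank $r$, we then get $\varphi=0$.
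\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Put $t=\lceil m/(d+r) \rceil$ and write $m=m_1+\cdots+m_t$ with $1 \le m_i \le d+r$. Under the first hypothesis we can write $K=K_1+\cdots+K_t$ with
\begin{displaymath}
0 \le K_i \le \max(m_i-r,0)\,(n-r),
\end{displaymath}
and we may suppose $K_1>0$. By Lemma~\ref{block-b} there are tensors $T_i:k^{K_i} \to F \otimes k^{m_i}$ such that $Z_{T_1}$ is a reduced point and the other $Z_{T_i}$ are empty; when $K_i=0$ we take the zero map. The direct sum $T:k^K \to F \otimes k^m$ is solvable, and $\Psi_{T,d}=\bigoplus \Psi_{T_i,d}$ has a one dimensional cokernel by Lemma~\ref{block-a}. Semicontinuity gives the same for a general solvable tensor.

The second hypothesis says that the integer $K(d+r)-m(n-r)d$ is positive. By \eqref{eq:ratio}, the cokernel of $\Psi_{T,d}$ then has dimension at least $h^0(\mc{O}(d))/(d+r)$. Noether normalization gives $h^0(\mc{O}(d)) \ge \binom{d+\dim Y}{d} \ge d+\dim Y$, and $\dim Y=r(n-r)>r$. So this dimension exceeds 1.
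\end{proof}

\begin{remark}
Suppose $r \le n-2$ and $K \le (m-r)(n-r)$, and put
\begin{displaymath}
\theta=\frac{m(n-r)-K}{r(n-r)} \ge 1.
\end{displaymath}
The theorem says that for a general solvable tensor, linearization fails when $d+r<m/\theta$ and succeeds when $d+r \ge m/\lfloor \theta \rfloor$. The least successful degree is thus known exactly whenever $\theta$ is an integer.
\end{remark}

\section{Applications}
\label{s:app}

We close with three short consequences of Theorems~\ref{thm1} and~\ref{thm2}.

\subsection{Random instances over finite fields}
\label{ss:finite}

Let $1 \le r<\min(m,n)$. Choose matrices $A$ and $B$ over $\F_q$ of sizes $m \times r$ and $r \times n$, and matrices $M_2, \ldots, M_K$ of size $m \times n$, all uniformly and independently. Put $M_1=AB$. Let $T$ be obtained from $(M_1, \ldots, M_K)$ by any change of basis in $X$, which serves to hide the solution.

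\begin{proposition}
If \eqref{eq:pred} holds then $\ker \Phi_T$ is a line with probability at least $1-(K+1)\binom{n}{r}/q$.
\end{proposition}

\begin{proof}
The change of basis does not affect the rank, so we ignore it. Over $\overline{\F}_q$, every solvable tensor has the form $(AB,M_2,\ldots,M_K)$ in some basis of $X$. By Theorem~\ref{thm2}, some minor of $\Phi_T$ of size $K\binom{n}{r}-1$ is therefore a non-zero polynomial in the entries of $A, B, M_2, \ldots, M_K$. At most $\binom{n}{r}$ of its columns are quadratic in these entries and the rest are linear, so its degree is at most $(K+1)\binom{n}{r}$. A non-zero polynomial of degree $D$ vanishes at a uniformly random $\F_q$-point with probability at most $D/q$, by the Schwartz--Zippel lemma.
\end{proof}

\subsection{Betti numbers}

Let $S=\Sym(F^*)$. Giving a graded $S$-module $M=M_0 \oplus M_1$ with $M_0=G^*$ and $M_1=X^*$ amounts to giving a linear map $F^* \otimes G^* \to X^*$, that is, the transpose of a tensor $T$. In degree $r+1$, the Koszul complex of $M$ is the transpose of $\Phi_T$, up to sign. The graded Betti numbers of $M$ thus satisfy
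\begin{displaymath}
\beta_{r,r+1}(M)=\dim \ker \Phi_T, \qquad \beta_{r+1,r+1}(M)=\dim \coker \Phi_T
\end{displaymath}
for $0 \le r<n$. The only other non-zero ones are $\beta_{0,0}=m$ and $\beta_{n,n+1}=K$.

\begin{proposition}
A general module $M$ as above has $\beta_{r,r+1}=\max(\chi,0)$ and $\beta_{r+1,r+1}=\max(-\chi,0)$ for all $0 \le r<n$ if and only if $m+K \ge n$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm1}, the formulas fail exactly for those $r$ with $m \le r \le n-K-1$.
\end{proof}

Eisenbud, Fl\o ystad and Weyman \cite{EFW} conjectured that every sufficiently large integral point on the ray of a pure Betti diagram is the diagram of a Cohen--Macaulay module. Small integral points need not be; see \cite{Erman}. Consider the degree sequence $(0,1,\ldots,r,r+2,\ldots,n+1)$, and put $g=\gcd(r+1,n-r)$.

\begin{proposition}
The $j$th integral point on the ray of this degree sequence is the Betti diagram of a Cohen--Macaulay module if and only if $j \ge g$.
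\end{proposition}

\begin{proof}
Cutting by a regular sequence of linear forms, we need only consider finite length modules over $S$. The diagrams on the ray are those whose alternating Betti polynomial is $(m+Kt)(1-t)^n$ with $K(r+1)=m(n-r)$, so the $j$th integral point has $(m,K)=\frac{j}{g}(r+1,n-r)$. A module with this diagram has Hilbert function $(m,K)$ and bijective $\Phi_T$. Conversely, if $\Phi_T$ is bijective then $\beta_{r,r+1}=\beta_{r+1,r+1}=0$. Both the least and the greatest generator degrees increase strictly along the minimal resolution of a finite length module, so the resolution is then pure of the required type. By Theorem~\ref{thm1}, a tensor with bijective $\Phi_T$ exists exactly when $j \ge g$.
\end{proof}

\subsection{Equations for border rank}

The flattening of a rank one tensor has rank $\binom{n-1}{r}$. The minors of $\Phi_T$ of size $s\binom{n-1}{r}+1$ therefore vanish on tensors of border rank at most $s$; these are the equations of \cite{LO}. Theorem~\ref{thm1} says precisely when they are non-trivial.

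\begin{proposition}
Suppose $m \ge r+1$ or $K \ge n-r$. One of the above minors is a non-zero polynomial if and only if
\begin{displaymath}
s<\min \left( \frac{Kn}{n-r}, \frac{mn}{r+1} \right).
\end{displaymath}
\end{proposition}

\begin{proof}
The right side is $\min\big(K\binom{n}{r},m\binom{n}{r+1}\big)$ divided by $\binom{n-1}{r}$.
\end{proof}

For instance, when $m=K=n=2r+1$ we obtain non-trivial equations for border rank $2n-2$, in every characteristic. The estimate of \cite{DM} gives $2n-4$ in this format.

\end{document}
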